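\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\epsilon}
\newcommand{\Ord}{{\cal O}}
\newcommand{\LL}{{\cal L}}
\newcommand{\HH}{{\cal H}}

\begin{document}

\title{\textbf{Asymptotically equivalent shallow water wave equations at finite amplitude}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At quadratic order in the amplitude $\eps$ and the shallowness $\delta^2$, unidirectional water waves are known to be equivalent to several integrable equations under Kodama transformations. We sum these transformations to all orders in $\eps$, so that no relation between $\eps$ and $\delta$ is needed. The Camassa-Holm (CH) and Degasperis-Procesi equations then have accuracy $\delta^4(\eps+\delta^2)$, even for waves of order one amplitude. A seventh-order flow of the Korteweg-de~Vries hierarchy has accuracy $\delta^4(\eps^2+\delta^2)$ for every Bond number other than $1/3$. In the CH regime $\eps=\Ord(\delta)$ this is $\delta^6$, where the known accuracy is $\delta^4$. For gravity waves we prove the corresponding error bounds for the Euler equations. Three numerical invariants decide equivalence at this accuracy. Asymptotic integrability extends to the remaining $\delta^6$ term at exactly two Bond numbers.
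\end{abstract}

\section{Introduction}

We consider right-going gravity-capillary waves on an ideal fluid in potential flow over a flat bed. Let $h$ be the total depth and $v$ the $x$-derivative of the surface value of the potential $\varphi$. In shallow water units, and in the frame moving with the linear long wave speed, the Euler equations take the Hamiltonian form \cite{Z}
\begin{equation}\label{ww}
h_t-h_x+\partial_xH_v=0,\qquad v_t-v_x+\partial_xH_h=0,
\end{equation}
where $H_v$ and $H_h$ are the variational derivatives of
\[
H=\int\Big[\frac12\int_0^h(\varphi_x^2+\delta^{-2}\varphi_y^2)\,dy+\frac12(h-1)^2
+\sigma\big(\sqrt{1+\delta^2h_x^2}-1\big)\Big]dx .
\]
Here $\delta$ is the ratio of depth to wavelength, $\sigma$ is the Bond number, and $h-1$ and $v$ have size $\eps$. We say that a model has {\it accuracy} $m$ if its solutions, once transformed, satisfy (\ref{ww}) with a residual of size $\eps m$.

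\textsc{Dullin, Gottwald \& Holm} \cite{DGH} used the transformations of \textsc{Kodama} \cite{K} to relate water waves to the Camassa-Holm (CH), Degasperis-Procesi (DP) and fifth-order Korteweg-de~Vries (KdV5) equations. Their result is formal and has accuracy $(\eps+\delta^2)^3$. \textsc{Bambusi} \cite{B} gave a rigorous version with two counter-propagating KdV5 waves for $\eps\sim\delta^2$. \textsc{Constantin \& Lannes} \cite{CL} justified CH and DP with accuracy $\delta^4$ in the larger regime $\eps=\Ord(\delta)$. Beyond that regime there are formal scalar models with more nonlinear terms \cite{Q,LLL}, and \textsc{Emerald} \cite{E} has justified the Whitham equation with accuracy $\eps\delta^2$. For accuracy $\delta^4$ at $\eps\sim1$ one normally uses the Green-Naghdi system \cite{L}.

We show that integrable equations reach both larger amplitudes and higher accuracy. A numerical subscript will denote an $x$-derivative of a field, so that $U_3=U_{xxx}$. Put $s=3\sigma\ne1$ and
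\begin{equation}\label{const}
\begin{gathered}
\Gamma=\frac{1-s}{6},\qquad \nu=\frac{19-10s-5s^2}{60(1-s)},\\
\chi=\frac{1116-1999s+1166s^2-395s^3+160s^4}{7560(1-s)^2}.
\end{gathered}
\end{equation}
The first two constants are those of \cite{DGH}. The first three flows of the KdV hierarchy are
\begin{align*}
K^{(3)}&=UU_1+\Gamma\delta^2U_3,\\
K^{(5)}&=\tfrac{5}{6\Gamma}U^2U_1+\tfrac53\delta^2(UU_3+2U_1U_2)+\Gamma\delta^4U_5,\\
K^{(7)}&=\tfrac{35}{54\Gamma^2}U^3U_1+\tfrac{35}{18\Gamma}\delta^2(U^2U_3+4UU_1U_2+U_1^3)\\
&\qquad+\tfrac73\delta^4(UU_5+3U_1U_4+5U_2U_3)+\Gamma\delta^6U_7 .
\end{align*}
Our models are KdV, the $b$-equation and KdV7:
\begin{gather}
U_t+K^{(3)}=0,\label{kdv}\\
U_t-\nu\delta^2U_{xxt}+K^{(3)}=\frac{\nu\delta^2}{b+1}(UU_3+bU_1U_2),\label{beq}\\
U_t+K^{(3)}+\nu K^{(5)}+\chi K^{(7)}=0.\label{kdv7}
\end{gather}
Equation (\ref{beq}) is CH for $b=2$ and DP for $b=3$. Whenever we solve it we assume $b\ne-1$ and $\nu\ge0$.

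\begin{theorem}\label{main}
Let $\sigma\ge0$, $\sigma\ne1/3$, and let
\[
m=\delta^4\ \text{ for (\ref{kdv})},\quad
m=\delta^4(\eps+\delta^2)\ \text{ for (\ref{beq})},\quad
m=\delta^4(\eps^2+\delta^2)\ \text{ for (\ref{kdv7})}.
\]
Given a Schwartz function $V^0$ and $n\ge0$, there are $T,C,\eps_0,\delta_0>0$ such that the following holds for all $0<\eps\le\eps_0$, $0<\delta\le\delta_0$ and $0\le t\le T/(\eps+\delta^2)$.

\noindent{\rm(a)} The solution $U$ of the model with $U(0)=\eps V^0$ exists. The transformation constructed below turns it into a pair $(h,v)$ that satisfies (\ref{ww}) with a residual of $H^n$ norm at most $C\eps m$.

\noindent{\rm(b)} If $\sigma=0$, the exact solution $(h^E,v^E)$ of (\ref{ww}) with the same initial value as $(h,v)$ satisfies
\[
\eps^{-1}\|(h^E-h,\,v^E-v)(t)\|_{H^n}\le C\,m\,t .
\]
{\rm(c)} For (\ref{kdv}) and (\ref{beq}) one may take $\eps_0=1$, provided the values of $V^0$ lie in the interval on which the map (\ref{match}) is defined. For $\sigma=0$ this only requires the leading-order depth to be positive in the case of KdV, and to exceed $(19/24)^3\simeq0.496$ in the case of CH.
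\end{theorem}

Thus KdV, CH and DP have the accuracy of the Green-Naghdi system for unidirectional waves of large amplitude. In the regime of \cite{CL}, the accuracy improves from $\delta^4$ to $\delta^5$ for CH and DP, and to $\delta^6$ for KdV7. As in \cite{CL}, the data are prepared to travel in one direction. We do not lengthen the time of validity, and for $\sigma>0$ we prove only the residual bound (a).

Several of our tools are known. Normal forms for dispersive perturbations of the Hopf equation under local changes of variable are due to \textsc{Liu \& Zhang} \cite{LZ} and \textsc{Arsie, Lorenzoni \& Moro} \cite{ALM}. \textsc{Dubrovin} \cite{D} showed that Hamiltonian perturbations are approximately integrable through order $\delta^4$. Normalising third-order dispersion by a hodograph map is classical \cite{CFA}, and changes of the independent variables of the KdV hierarchy are studied by \textsc{Yang \& Zagier} \cite{YZ}. Our third invariant comes from the obstacle of \textsc{Hiraoka \& Kodama} \cite{HK}, which was applied to lattices in \cite{GPR}. Inelastic effects at higher order in gravity wave models have also been found before, see \cite{Ma}. What we add is the summed equivalence, its invariants for water waves with any Bond number, the removal of the effect of the reflected wave, and the uniform estimates.

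\medskip\noindent{\bf Outline}
Section \ref{sec:w} derives a scalar equation at finite amplitude. Section \ref{sec:tr} relates it to KdV and to the $b$-equation. Section \ref{sec:inv} finds the invariants and the range of the transformations, and obtains KdV7. Section \ref{sec:euler} returns to the Euler equations and completes the proof of Theorem \ref{main}. Section \ref{sec:disp} decides when the $\delta^6$ term can be matched, and section \ref{sec:tw} checks the coefficients against the solitary wave.

\section{The finite-amplitude equation}\label{sec:w}

A {\it differential polynomial} in $u$ is a polynomial in $u_1,u_2,\dots$ whose coefficients are smooth functions of $u$. Its {\it degree} counts $x$-derivatives. We write $\simeq$ between such polynomials when they agree modulo monomials with three or more differentiated factors.

For a family of functions, $\phi=\Ord(\mu)$ means that $\phi/\mu$ is bounded in the Schwartz space in $x$, uniformly in $\eps$, $\delta$ and in times up to $T/(\eps+\delta^2)$. We write $\Ord_b(\mu)$ if $\phi/\mu$ and its $x$-derivatives are only uniformly bounded.

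The potential is its surface value plus $\frac12\delta^2(h^2-y^2)v_1$, with an error of order $\delta^4$. The kinetic energy is stationary among potentials with a given surface value. This approximation therefore gives $H$ with an error of order $\delta^6$ (compare \cite{M}), and the density is
\begin{align*}
\tfrac12hv^2&+\tfrac12(h-1)^2+\delta^2\big(\tfrac{\sigma}{2}h_1^2-\tfrac16h^3v_1^2\big)\\
&+\delta^4\big(\tfrac1{15}h^5v_2^2+\tfrac13h^4h_1v_1v_2+\tfrac12h^3h_1^2v_1^2-\tfrac{\sigma}{8}h_1^4\big).
\end{align*}
The expansion is justified to every order in \cite[\S3.6.1]{L}. If $h$ is bounded away from zero and $(h-1,v)/\eps$ is bounded in $H^N$ for $N$ large enough, the terms it omits from (\ref{ww}) have $H^n$ norm at most $C\eps\delta^6$.

The coefficients $A^{(k)}$ and $B^{(k)}$ of $\delta^{2k}$ in $H_v$ and $H_h$ are
\begin{align*}
A^{(1)}&=\tfrac13(h^3v_1)_x,& B^{(1)}&=-\tfrac12h^2v_1^2-\sigma h_2,\\
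A^{(2)}&\simeq\tfrac2{15}(h^5v_2)_{xx}+\tfrac13(h^4h_2v_1)_x,& B^{(2)}&\simeq-\tfrac13h^4v_1v_3 .
\end{align*}
Introduce Riemann variables by
\begin{equation}\label{riem}
h=(w+z)^2,\qquad v=2(w-z-1).
\end{equation}
With $F^{(k)}_\pm=\frac14\big(A^{(k)}_x/(w+z)\pm B^{(k)}_x\big)$, the truncated system is
\begin{align}
w_t+(3w-z-3)w_x+\delta^2F_+^{(1)}+\delta^4F_+^{(2)}&=0,\label{sysw}\\
z_t+(w-3z-3)z_x+\delta^2F_-^{(1)}+\delta^4F_-^{(2)}&=0.\label{sysz}
\end{align}
At $z=0$ one has
\begin{align*}
F_+^{(1)}&=(\tfrac16w^5-\tfrac12\sigma w)w_3+(2w^4-\tfrac32\sigma)w_1w_2+3w^3w_1^3,\\
F_-^{(1)}&=(\tfrac16w^5+\tfrac12\sigma w)w_3+(4w^4+\tfrac32\sigma)w_1w_2+7w^3w_1^3 .
\end{align*}

We tie $z$ to $w$ by
\begin{equation}\label{slave}
z[w]=\delta^2Z+\delta^4(rw_4+\tilde rw_1w_3+\bar rw_2^2),\qquad Z=pw_2+qw_1^2,
\end{equation}
with coefficients depending on $w$. The $\delta^2$ term of (\ref{sysz}) is then
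\[
F_-^{(1)}-2wp\,w_3-(9p+2wp'+4wq)w_1w_2-(6q+2wq')w_1^3 .
\]
It reduces to $\gamma w_1^3$ for
\begin{equation}\label{pq}
p=\frac{w^4+3\sigma}{12},\qquad q=\frac{31w^4-9\sigma}{48w},\qquad
\gamma=\frac{3(\sigma-w^4)}{4w}.
\end{equation}

Equation (\ref{sysw}), truncated after $\delta^4$, becomes
\begin{equation}\label{weq}
\begin{split}
w_t+3(w-1)w_1&+\delta^2(aw_3+cw_1w_2+ew_1^3)\\
&+\delta^4(fw_5+gw_1w_4+jw_2w_3+\cdots)=0 .
\end{split}
\end{equation}
The dots stand for terms of degree five that are $\simeq0$. They belong to the equation, but their values will not be needed. The $\delta^2$ term is $F_+^{(1)}-Zw_1$, so
\begin{equation}\label{ace}
a=\frac{w^5-3\sigma w}{6},\qquad c=\frac{23w^4-21\sigma}{12},\qquad
e=\frac{113w^4+9\sigma}{48w}.
\end{equation}

At order $\delta^4$ the coefficients $r,\tilde r,\bar r$ enter (\ref{sysz}) in triangular form. The terms $w_5$, $w_1w_4$ and $w_2w_3$ acquire $-2wr$, $-2w\tilde r$ and $-4w\bar r$ in turn, and we choose the coefficients to cancel all three. The first condition is $2wr=w^9/15-2ap$, which gives $r=7w^8/360+\sigma^2/8$.

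There are three contributions to the $\delta^4$ term of (\ref{weq}). The term $-zw_x$ gives $\simeq-rw_1w_4$. Next,
\[
F_+^{(2)}\simeq\tfrac1{15}w^9w_5+2w^8w_1w_4+\tfrac{10}3w^8w_2w_3 .
\]
Finally, the variation of $F_+^{(1)}$ in the direction $z=Z$ is
\begin{align*}
&\simeq\frac14\Big[\frac{(12w^5w_1Z-2w^6Z_x)_{xx}}{3w}-\frac23w^4w_3Z+(4w^4w_1Z_x)_x-2\sigma(wZ)_{xxx}\Big]\\
&\simeq-2wp\,Z_{xxx}-\tfrac32\sigma p\,w_1w_4+(\tfrac{17}6w^4-2\sigma)p\,w_2w_3,
\end{align*}
where $Z_{xxx}\simeq pw_5+(3p'+2q)w_1w_4+(4p'+6q)w_2w_3$. Adding them gives
\begin{equation}\label{fgj}
\begin{gathered}
f=\frac{19w^9-30\sigma w^5-45\sigma^2w}{360},\\
g(1)=\frac{1151-870\sigma-225\sigma^2}{720},\qquad
j(1)=\frac{389-270\sigma+9\sigma^2}{144}.
\end{gathered}
\end{equation}

Let $m$ be one of the accuracies in Theorem \ref{main}, and let $w=1+\Ord(\eps)$ satisfy (\ref{weq}) with residual $\Ord(\eps m)$. We have shown that the residuals of $(w,z[w])$ in (\ref{sysw}) and (\ref{sysz}) are, respectively,
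\begin{equation}\label{defect}
\Ord(\eps m)\qquad\text{and}\qquad\delta^2\gamma w_1^3+\Ord(\eps m).
\end{equation}
The term $\gamma w_1^3$ cannot be removed by the choice of $p$ and $q$. It is the source of a weak reflected wave, which we treat in section \ref{sec:refl}.

\section{Transformation to an integrable equation}\label{sec:tr}

We take the characteristic speed as the dependent variable and consider the class
\begin{equation}\label{class}
\begin{split}
u_t+uu_1&+\delta^2(au_3+cu_1u_2+eu_1^3)\\
&+\delta^4(fu_5+gu_1u_4+ju_2u_3+\cdots)=0 .
\end{split}
\end{equation}
The coefficients are now arbitrary smooth functions of $u$ on an interval containing $0$, with $a\ne0$. Equation (\ref{weq}) is in this class, with $u=3(w-1)$. So are the three models, up to terms of order $\delta^6$. For (\ref{beq}) one first expands $(1-\nu\delta^2\partial_x^2)^{-1}$.

\subsection{Local changes of variable}

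For a differential polynomial $M$ put $\LL M=M_t+(uM)_x$, with $M_t$ computed from $u_t=-uu_1$. This operator is linear over functions of $u$, and
\begin{equation}\label{table}
\begin{aligned}
-\LL u_2&=2u_1u_2,& -\LL u_1^2&=u_1^3,\\
-\LL u_4&=4u_1u_4+10u_2u_3,& -\LL(u_1u_3)&=4u_1^2u_3+3u_1u_2^2,\\
-\LL u_2^2&=5u_1u_2^2,& -\LL(u_1^2u_2)&=4u_1^3u_2,\\
-\LL u_1^4&=3u_1^5 .
\end{aligned}
\end{equation}
Let $M$ have degree $2k$, with $k=1$ or $2$. The change $\hat u=u+\delta^{2k}M$ subtracts $\LL M$ from the $\delta^{2k}$ term of (\ref{class}) and leaves the lower orders alone. By (\ref{table}), such changes give any desired value to every coefficient other than $a$, $f$ and $j$.

The same table produces conservation laws. For any function $\rho^0(u)$ there is a density
\[
\rho=\rho^0+\delta^2k^{(1)}(u)u_1^2+\delta^4\big(k^{(2)}(u)u_2^2+k^{(3)}(u)u_1^4\big)
\]
and a flux $J$, vanishing at $u=0$, such that $\rho_t+J_x=0$ modulo $\delta^6$. Indeed, modulo total derivatives, the polynomials of degree three are spanned over functions of $u$ by $u_1^3$, and those of degree five by $u_1u_2^2$ and $u_1^5$. These are multiples of $\LL u_1^2$, $\LL u_2^2$ and $\LL u_1^4$.

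\subsection{Change of the space variable}

Suppose $\rho^0>0$ and $\rho^0(0)=1$, and put
\begin{equation}\label{xhat}
\hat x=x-\int_x^\infty(\rho-1)\,dx .
\end{equation}
This is the finite form of Kodama's term $u_x\partial^{-1}u$. It replaces $\partial_x$ by $\rho\,\partial_{\hat x}$ and $\partial_t$ by $\partial_t-J\partial_{\hat x}$, so it preserves the class (\ref{class}). The new speed is $\hat u=u\rho^0-J^0$, where $dJ^0=u\,d\rho^0$. Hence
\begin{equation}\label{law}
d\hat u=\rho^0du,\qquad \hat a=(\rho^0)^3a,\qquad \hat f=(\rho^0)^5f .
\end{equation}

These statements carry over to approximate solutions. Let $u=\Ord(\eps)$ have residual $\Ord(\eps m)$, and let its values stay in a compact subinterval. For small $\delta$, (\ref{xhat}) is a diffeomorphism with $\hat x-x=\Ord_b(\eps)$. Since $\rho_t+J_x=\Ord(\eps m)$, we have $\hat x_t=-J+\Ord_b(\eps m)$. The transformed function is therefore $\Ord(\eps)$ and has residual $\Ord(\eps m)$ in the transformed equation. For the local changes the same conclusion follows from the chain rule.

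Now take two equations of the class, with coefficients $a$ and $\hat a$ such that $a(0)=\hat a(0)=\Gamma$. Define $\hat u(u)$ and $\rho^0$ by
\begin{equation}\label{match}
\int_0^{\hat u}\Big(\frac{\Gamma}{\hat a}\Big)^{1/3}d\hat u=\int_0^{u}\Big(\frac{\Gamma}{a}\Big)^{1/3}du,
\qquad \rho^0=\Big(\frac{\hat a(\hat u)}{a(u)}\Big)^{1/3}.
\end{equation}
By (\ref{law}), the change (\ref{xhat}) converts $a$ into $\hat a$. Two local changes then match all the coefficients other than $f$ and $j$. The transformed first equation differs from the second only by
\begin{equation}\label{diff}
\delta^4\big(\Delta f(u)\,u_5+\Delta j(u)\,u_2u_3\big).
\end{equation}
This is $\Ord(\eps\delta^4)$. If the two equations have the same $f(0)$, it is $\Ord(\eps^2\delta^4)$.

Both (\ref{beq}) and (\ref{weq}) have $a(0)=\Gamma$ and $f(0)=\Gamma\nu$. Therefore $\Ord(\eps)$ solutions of (\ref{kdv}) and of (\ref{beq}) give solutions of (\ref{weq}) with residual $\Ord(\eps m)$, for the values of $m$ in Theorem \ref{main}. No smallness of $\eps$ has been used.

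For $\sigma=0$, with leading-order depth $h=w^2$, the map (\ref{match}) is elementary:
\begin{align*}
\text{KdV:}&\quad U=\tfrac92(1-h^{-1/3}),&&\rho^0=h^{5/6},\\
\text{CH:}&\quad (1+\tfrac{19}{15}U)^{2/3}=\tfrac15(24-19h^{-1/3}),&&\rho^0=h^{5/6}(1+\tfrac{19}{15}U)^{-1/3}.
\end{align*}
These formulae give the ranges in Theorem \ref{main}(c). In the CH case, setting $U=\frac32\eps\tilde u$ gives $h=1+\eps\tilde u+\frac7{20}\eps^2\tilde u^2+\cdots$ and $\rho^0=1+\frac15\eps\tilde u+\cdots$. The first terms thus reproduce the Kodama coefficients $\alpha_1=7/20$ and $\alpha_2=-1/5$ of \cite{DGH}.

\section{The summed Kodama transformation}\label{sec:inv}

To gain another power of $\eps$ we must remove $\Delta f'(0)$ and $\Delta j(0)$ from (\ref{diff}). The first is removed by a change of the time variable. The second is then controlled by an invariant.

\subsection{Change of the time variable}

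Take a conservation law $\tilde\rho_t+\tilde J_x=0$ whose density, at $\delta=0$, is $u$ plus higher powers of $u$. Keep $x$, and put
\begin{equation}\label{that}
\hat t=t-\kappa\int_x^\infty\tilde\rho\,dx .
\end{equation}
Then $\partial_x$ becomes $\partial_x+\kappa\tilde\rho\,\partial_{\hat t}$, and $\partial_t$ becomes $(1-\kappa\tilde J)\partial_{\hat t}$. For $u$ near $0$ we solve the dispersionless part for $u_{\hat t}$ and eliminate the other $\hat t$-derivatives by repeated substitution. The result is again of the form (\ref{class}), modulo $\delta^6$.

We shall apply (\ref{that}) only to exact solutions $U=\Ord(\eps)$ of the models, with the exactly conserved density $\tilde\rho=U$. All time derivatives of $U$ are $\Ord(\eps)$, and $|\hat t-t|+|\partial_t\hat t-1|\le C\eps$. For $\eps\le\eps_0$, with $\eps_0$ independent of $\delta$, the change is therefore invertible on half the original time interval. It yields an $\Ord(\eps)$ function whose residual in the new equation is $\Ord(\eps\delta^6)$.

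Consider the number
\[
\theta=\Big(f'-\frac{5fa'}{3a}\Big)\Big|_{u=0}.
\]
A local change conjugates the linearisation at a constant state by an operator with constant coefficients, so it preserves $a$ and $f$. By (\ref{law}), a space change preserves $f^3/a^5$. Since $\rho^0(0)=1$, it preserves $\theta$ as well.

For the time change, linearise at a constant state $u$, and write $\Omega$ and $\xi$ for the symbols of $\partial_t$ and $\partial_x$. With $\delta=1$ the dispersion relation is
\[
\Omega+u\xi+a\xi^3+f\xi^5=0 .
\]
Modulo $u^2$ we have $\Omega=\hat\Omega$ and $\xi=\hat\xi+\kappa u\hat\Omega=\hat\xi-\kappa a(0)u\hat\xi^3+\cdots$. To this order the speed and $a$ are unchanged, while $f$ decreases by $3\kappa a(0)^2u$. Thus
\begin{equation}\label{theta}
\hat\theta=\theta-3\kappa\,a(0)^2 .
\end{equation}

We call a composition of local, space and time changes a {\it summed Kodama transformation}.

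\subsection{Invariants}

None of these changes affects the linearisation at $u=0$. Hence $\Gamma=a(0)$ and $\nu=f(0)/a(0)$ are invariants of (\ref{class}). Define a third number $\chi$ by
\begin{equation}\label{chi}
\begin{split}
140\chi={}&200\nu^2+(255f'-90g+36j-335\nu a')\\
&+(-36aa''-81ac'+216ae+12a'^2+90a'c-18c^2),
\end{split}
\end{equation}
with all coefficients evaluated at $u=0$.

We use the following result of \textsc{Hiraoka \& Kodama} \cite[Prop.~3.1]{HK}. Set $\delta=1$, give $u$ weight $2$ and $\partial_x$ weight $1$, and add a term $d\,u_7$ to (\ref{class}). {\it The conserved KdV density of weight $8$ extends to a local density conserved through weight $15$ if and only if $d=\Gamma\chi$.} To compare notations, divide $u$ by $6\Gamma$ and multiply $t$ by $\Gamma$. Their two lists of coefficients are then
\[
(f/a,\,6a',\,6c,\,0),\qquad(d/a,\,6f',\,6g,\,18aa'',\,6j,\,36ac',\,0,\,36ae),
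\]
and their obstacle $\mu_1^{(2)}$ equals $560(\chi-d/\Gamma)$.

It follows that $\chi$ is invariant. Given an equation, add $\Gamma\chi\delta^6u_7$, so that it has the conservation law just described. Call its density $I$ and its flux $G$, and apply one of the three changes. The only term of weight at most $9$ beyond order $\delta^4$ is the linear term $u_7$, and its coefficient does not change.

The conservation law says that the form $I\,dx-G\,dt$ is closed through the stated weight, and this does not depend on the coordinates. The form defining $\hat x$ or $\hat t$ is itself closed only modulo $\delta^6$. However, the linear part of its defect can be absorbed in the flux, and the rest has weight at least $11$, so it affects the conservation law only from weight $19$ on. The new density is $I$, $I/\rho$ or $I+\kappa\tilde\rho G/(1-\kappa\tilde J)$, and in each case its part of weight $8$ is unchanged. The criterion, applied to the transformed equation, gives $\Gamma\hat\chi=\Gamma\chi$.

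\subsection{Range of the transformation}

Call two equations {\it equivalent to accuracy $m$} if a summed Kodama transformation takes one into the other, up to terms that are $\Ord(\eps m)$ whenever $u=\Ord(\eps)$.

\begin{theorem}\label{classif}
Two equations of the class (\ref{class}) are equivalent to accuracy $\delta^4(\eps^2+\delta^2)$, for $u$ near $0$, if and only if they have the same $\Gamma$, $\nu$ and $\chi$.
\end{theorem}

\noindent{\it Proof.} The three numbers are invariant. They are also unaffected by terms of order $\delta^6$, and by terms of order $\delta^4$ that are at least cubic in $u$. This proves necessity.

Conversely, use (\ref{theta}) to make the two values of $\theta$ equal, and then reduce the difference to (\ref{diff}) as in section \ref{sec:tr}. Equality of $\nu$ gives $\Delta f(0)=0$. Equality of $\theta$ then gives $\Delta f'(0)=0$. Equality of $\chi$ now gives $36\Delta j(0)=0$, by (\ref{chi}). Hence (\ref{diff}) is $\Ord(\eps^3\delta^4)$. \hfill$\Box$

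\subsection{Examples}

\subsubsection{Water waves and KdV7}

We evaluate (\ref{chi}) for (\ref{weq}). Since $u=3(w-1)$, the two brackets must be divided by $3$ and by $9$ when they are computed in the variable $w$. From (\ref{ace}) and (\ref{fgj}), at $w=1$,
\begin{gather*}
255f'-90g+36j=\tfrac12(149-130\sigma-3\sigma^2),\qquad a'=\tfrac16(5-3\sigma),\\
-36aa''-81ac'+216ae+12a'^2+90a'c-18c^2=\tfrac1{24}(1133+390\sigma+153\sigma^2).
\end{gather*}
Therefore
\[
140\chi=200\nu^2-\frac{335}{18}(5-3\sigma)\nu+\frac{6497-4290\sigma+45\sigma^2}{216}.
\]
Substituting $\nu$ gives the value in (\ref{const}).

Equation (\ref{kdv7}) conserves all the KdV integrals, and its $U_7$ coefficient is $\Gamma\chi$. By the criterion above, its invariants are the constants $\Gamma,\nu,\chi$ that appear in it. Theorem \ref{classif} and its proof therefore apply. For $\eps\le\eps_0$, every $\Ord(\eps)$ solution of KdV7 gives a solution of (\ref{weq}) with residual $\Ord(\eps\delta^4(\eps^2+\delta^2))$. The time change has
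\[
3\Gamma^2\kappa=\frac73\chi-\frac{25}9\nu^2-\frac{57-50\sigma-15\sigma^2}{360}+\frac5{54}(5-3\sigma)\nu .
\]
For gravity waves, $\chi=31/210$ and $\kappa=13/20$.

\subsubsection{The $b$-equation}

Put $\beta=b/(b+1)$. For (\ref{beq}) we have $a=\Gamma+\nu\beta U$, $c=\nu(3-\beta)$ and $e=0$. Its $\delta^4$ term is $\nu\partial_x^2$ applied to its $\delta^2$ term, so $f=\nu a$, $g=\nu(2a'+c)$ and $j=\nu(a'+3c)$. Then (\ref{chi}) gives
\[
\chi_b=\frac{92+136\beta-96\beta^2}{140}\,\nu^2
=\Big(1-\frac{2(b-2)(b-3)}{35(b+1)^2}\Big)\nu^2\le\frac{841}{840}\nu^2 .
\]
The $U_7$ coefficient of (\ref{beq}) is $\Gamma\nu^2$. For $\nu\ne0$ its obstacle thus vanishes exactly at $b=2$ and $b=3$, as it should. By Theorem \ref{classif}, CH and DP are equivalent to each other to accuracy $\delta^4(\eps^2+\delta^2)$.

For gravity waves $\chi_b<0.101<31/210$. Hence no $b$-equation is equivalent to (\ref{weq}) to this accuracy, and the term $\eps\delta^4$ in Theorem \ref{main} cannot be removed by these transformations.

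With surface tension, CH and DP attain the accuracy of KdV7 exactly when $\chi=\nu^2$, that is, when
\[
1075s^4-6050s^3+13550s^2-12010s+3579=0 .
\]
This polynomial is strictly convex, positive at $s=0$ and $s=1$, and negative at $s=3/4$. So there are exactly two such Bond numbers, approximately $0.230$ and $0.279$.

\section{Return to the Euler equations}\label{sec:euler}

\subsection{The reflected wave}\label{sec:refl}

Let $w=1+\Ord(\eps)$ be bounded away from zero and satisfy (\ref{weq}) with residual $\Ord(\eps m)$. We have to remove the term $\delta^2\gamma w_1^3$ from (\ref{defect}). We shall see that the reflected wave it generates only displaces the main wave, by an amount that does not grow with time.

Put $D_+=\partial_t+3(w-1)\partial_x$, $D_-=\partial_t+(w-3)\partial_x$ and $R=D_+w=\Ord(\eps\delta^2)$. Then
\begin{equation}\label{comm}
\begin{gathered}
D_+-D_-=2w\partial_x,\qquad D_+w_1=R_x-3w_1^2,\\
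[D_-,D_+]=(2R-6ww_1)\partial_x .
\end{gathered}
\end{equation}
Define the reflected wave $\zeta$ and the displacement $S$ by the linear equations
\begin{equation}\label{zetaS}
D_-\zeta=-\gamma w_1^3,\qquad D_-S=3w_1S+\tfrac13\gamma w_1^2,
\end{equation}
with initial values
\[
\zeta=0,\qquad S=\frac16w^{-3/2}\int_x^\infty\gamma w^{1/2}w_1^2\,dx .
\]
The second choice makes $D_+S=0$ at $t=0$. Both equations are solved by quadrature along the left-going characteristics, and neither acts back on $w$.

We need a simple bound. Suppose $D_-\phi=\Ord(\eps)\phi+\Ord(\mu)$ and $\phi(0)=\Ord_b(\mu)$. Then $\phi=\Ord_b(\mu)$. Indeed, if $w\le2$ the characteristics have speed at most $-1$, so every $\Ord(1)$ function has a uniformly bounded integral along them. If $w>2$ somewhere, then $\eps$ is bounded below and the time interval is bounded. In both cases Gronwall's inequality bounds $\phi$. By induction, each $x$-derivative of $\phi$ satisfies an equation of the same form.

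In particular $\zeta=\Ord_b(\eps^3)$ and $S=\Ord_b(\eps^2)$. Put $Y=D_+S$. By (\ref{comm}) and (\ref{zetaS}),
\begin{align*}
D_-Y&=D_+\big(3w_1S+\tfrac13\gamma w_1^2\big)-3w_1\big(Y-3w_1S-\tfrac13\gamma w_1^2\big)+2RS_x\\
&=-\gamma w_1^3+3R_xS+\tfrac23\gamma w_1R_x+\tfrac13\gamma'Rw_1^2+2RS_x\\
&=D_-\zeta+\Ord(\eps^2\delta^2).
\end{align*}
Since $Y=\zeta$ initially, we obtain
\begin{equation}\label{key}
D_+S-\zeta=\Ord_b(\eps^2\delta^2).
\end{equation}

The function $\zeta$ is not localised, so we also need Sobolev bounds for it. The energy estimate for (\ref{zetaS}) gives $\|\zeta\|_{H^n}\le C\eps^3t\le C\eps^2$. Its derivative is smaller. We have
\[
D_-(D_+\zeta)=-D_+(\gamma w_1^3)+(2R-6ww_1)\zeta_x=\Ord(\eps^3(\eps+\delta^2)),
\]
and $D_+\zeta=\Ord(\eps^3)$ initially. The energy estimate therefore gives $\|D_+\zeta\|_{H^n}\le C\eps^3$. As $2w\zeta_x=D_+\zeta+\gamma w_1^3$, it follows that $\|\zeta_x\|_{H^n}\le C\eps^3$ for every $n$.

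Now make the replacement
\begin{equation}\label{final}
(w,z[w])\ \longrightarrow\ (w+\delta^2w_1S,\ z[w]+\delta^2\zeta),
\end{equation}
and define $(h,v)$ from the new pair by (\ref{riem}). At order $\delta^2$, the residual of (\ref{sysz}) changes by $\delta^2D_-\zeta$, which cancels the unwanted term in (\ref{defect}). At the same order, the residual of (\ref{sysw}) changes by
\[
\delta^2\big[(D_++3w_1)(w_1S)-\zeta w_1\big]=\delta^2\big[w_1(D_+S-\zeta)+R_xS\big],
\]
which is $\Ord(\eps^3\delta^4)$ by (\ref{key}).

Every other new term carries $\delta^4$ and one of the following factors: $w_1S$ or one of its derivatives, a derivative of $\zeta$, or $\zeta$ times an $\Ord(\eps)$ function. Its $H^n$ norm is thus at most $C\eps^3\delta^4\le C\eps m$. Moreover $(h-1,v)/\eps$ is bounded in every $H^N$, so the truncation in section \ref{sec:w} costs at most $C\eps\delta^6$. Hence $(h,v)$ satisfies (\ref{ww}) with a residual of $H^n$ norm at most $C\eps m$.

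\subsection{Uniform bounds for the models}

We have assumed so far that $V=U/\eps$ is $\Ord(1)$ for $|t|\le T/(\eps+\delta^2)$. We now prove this.

Equations (\ref{beq}) and, with $\nu$ replaced by $0$, (\ref{kdv}) read
\[
(1-\nu\delta^2\partial_x^2)V_t+\eps VV_1+\Gamma\delta^2V_3
=\frac{\eps\nu\delta^2}{b+1}\Big(VV_2+\frac{b-1}2V_1^2\Big)_x .
\]
As in \cite{CL}, use the energy $E_n=\|V\|_{H^n}^2+\nu\delta^2\|V_1\|_{H^n}^2$. After one integration by parts, the only term from the right side with too many derivatives is $\int VV_{n+1}V_{n+2}=-\frac12\int V_1V_{n+1}^2$. Consequently $|\dot E_2|\le C\eps E_2^{3/2}$, and $|\dot E_n|\le C(E_{n-1})\eps E_n$ for $n>2$. This gives existence and uniform Sobolev bounds for $|t|\le T/\eps$.

Apply the same estimate to $x^kV_n$. The commutators with $x^k$ contain a lower power of $x$ and a factor $\eps$ or $\delta^2$. Induction on $k$ then gives $V=\Ord(1)$.

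For KdV7 the direct estimate loses derivatives, and we use the relative energy method \cite{Da} instead. For fixed $\eps$ and $\delta$ the equation is locally well posed in weighted Sobolev spaces of high order, and in the Schwartz class \cite{KPV}. We proceed in three steps.

{\it Step 1: rough bounds.} The KdV integrals bound each $\|V\|_{H^n}$ by a power of $1/\delta$. The flux of $V^2$ is at least quadratic in $V$ and its derivatives. With $\langle x\rangle=(1+x^2)^{1/2}$, interpolation gives
\[
\int\langle x\rangle^{2k-1}V_l^2\,dx\le C\|\langle x\rangle^kV\|_{L^2}^{2-1/k}\|V\|_{H^{2kl}}^{1/k}.
\]
So $X=\|\langle x\rangle^kV\|_{L^2}^2$ satisfies $|\dot X|\le C\delta^{-M}X^{1-1/(2k)}$ for some $M$. The solution is therefore global. For $|t|\le T/\delta^2$, each Schwartz seminorm of $V$ is bounded by a power of $1/\delta$.

{\it Step 2: approximate solutions.} The equation has the form
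\[
V_t+\lambda(\eps V)V_1+\Gamma\delta^2V_3=\delta^2(\eps+\delta^2){\cal N}[V].
\]
Here $\lambda$ is a polynomial with $\lambda(0)=0$, and ${\cal N}$ is a polynomial in $V$ and its derivatives with bounded coefficients. Expand $V$ in powers of the explicit factor $\delta^2$ on the right. The first term solves a generalised KdV equation. The later terms solve its linearisation, with zero data and sources $\Ord(\eps+\delta^2)$. The energy estimates above show that all of them are $\Ord(1)$ on a common interval. For each $N\ge1$ we obtain $\bar V=\Ord(1)$ with $\bar V(0)=V^0$ and residual ${\cal R}=\Ord(\delta^{2N}(\eps+\delta^2))$.

{\it Step 3: comparison.} Write the equation as $V_t+\partial_x\HH'(V)=0$. The non-quadratic part of the density of $\HH$ is $\eps$ times a polynomial in $\eps$, $V$, $\delta V_1$ and $\delta^2V_2$, at most quadratic in the last two. For any constant $M$, the functional
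\[
{\cal I}=\int\Big(MV^2+\delta^4V_2^2-\frac{5\eps\delta^2}{3\Gamma}VV_1^2+\frac{5\eps^2}{36\Gamma^2}V^4\Big)dx
\]
is a KdV integral, so $\int{\cal I}'\,\partial_x\HH'\,dx=0$ identically. Put $\phi=V-\bar V$ and
\[
{\cal E}={\cal I}(V)-{\cal I}(\bar V)-\int{\cal I}'(\bar V)\phi\,dx .
\]
As long as $\|V\|_\infty$ obeys a fixed bound, a large $M$ makes ${\cal E}$ equivalent to $\|\phi\|_{L^2}^2+\|\delta^2\phi_2\|_{L^2}^2$. The identity just stated, and its derivative at $\bar V$ in the direction $\phi$, give
\[
\dot{\cal E}=-\int\partial_x{\cal I}'(\bar V)\big[\HH'(V)-\HH'(\bar V)-\HH''(\bar V)\phi\big]dx
-\int\phi\,{\cal I}''(\bar V){\cal R}\,dx .
\]
The first integral is the second-order Taylor remainder of the first variation of $\HH$ in the fixed direction $\partial_x{\cal I}'(\bar V)=\Ord(1)$. The quadratic part of $\HH$ drops out of it. What remains involves only $\phi$, $\delta\phi_1$ and $\delta^2\phi_2$, and is at most $C\eps{\cal E}$. Thus
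\[
|\dot{\cal E}|\le C\eps{\cal E}+C\delta^{2N}(\eps+\delta^2){\cal E}^{1/2},
\qquad\text{so that}\qquad {\cal E}^{1/2}\le C\delta^{2N}.
\]

For $N=1$ we get $\|\phi\|_\infty\le C\delta^{-1/2}{\cal E}^{1/2}\le C\delta^{3/2}$. By continuity, the assumed bound on $\|V\|_\infty$ then holds on the whole interval when $\delta\le\delta_0$. Hence $\|\phi\|_{L^2}\le C_N\delta^{2N}$ for every $N$. Interpolating with Step 1, with $N$ large, bounds any given Schwartz seminorm of $\phi$. Therefore $V=\Ord(1)$.

Together with sections \ref{sec:tr}, \ref{sec:inv} and \ref{sec:refl}, this proves Theorem \ref{main}(a). Since $U_t=\Ord(\eps(\eps+\delta^2))$, a small $T$ keeps the values of $U$ in a compact subinterval of the domain of (\ref{match}). Smallness of $\eps$ was otherwise needed only for KdV7 and the time change, so (c) follows too.

\subsection{The error estimate}

For $\sigma=0$ we use the existence and stability theorems of \textsc{Lannes} \cite[Thms.~4.16 and 4.18]{L}. Their Rayleigh-Taylor condition always holds over a flat bed \cite[\S4.3.5]{L}. In our notation they say the following.

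Given $n$, let $N$ be large enough. Suppose that on $[0,t_*]$ the pair $(h-1,v)/\eps$ is bounded in $H^N$, the depth is bounded away from zero, and the residual in (\ref{ww}) has $H^N$ norm at most $C\eps m$. Then the exact solution with the same initial value exists on $[0,T'/\eps]$. For $t\le\min(t_*,T'/\eps)$ it differs from $(h,v)$ in $H^n$ by at most $C'\eps mt$. The constants $T'$ and $C'$ do not depend on $\eps$ or $\delta$.

We have verified these hypotheses. Decreasing $T$ if necessary gives (b), and the proof of Theorem \ref{main} is complete.

\section{Dispersion relation}\label{sec:disp}

When $\eps\sim\delta^2$, as in \cite{DGH}, the transformed KdV7 equation reproduces every nonlinear term of cubic order. The one remaining term of that order is the linear term $d\,\delta^6u_7$. For water waves, $-d$ is the coefficient of $k^6$ in the phase speed
\[
\sqrt{(1+\sigma k^2)\frac{\tanh k}{k}}
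=\sqrt{1+\sigma k^2}\,\Big(1-\frac{k^2}6+\frac{19k^4}{360}-\frac{55k^6}{3024}+\cdots\Big).
\]
Hence $d=(275-133s-35s^2-35s^3)/15120$, and (\ref{const}) gives
\begin{equation}\label{P}
\begin{gathered}
\Gamma\chi-d=\frac{P(s)}{45360(1-s)},\\
P(s)=55s^4-395s^3+872s^2-775s+291 .
\end{gathered}
\end{equation}

If $P(s)=0$, the linear terms agree as well, and KdV7 is equivalent to the water wave equation through cubic order. If $P(s)\ne0$, the invariance of $\Gamma$, $\chi$ and $d$ shows that every equation equivalent to it through cubic order has a nonzero obstacle. Such an equation lacks the conservation law of weight $8$, and so it is not asymptotically integrable in the sense of \cite{HK}.

To count the roots, write
\[
P(1+\tau)=48+4\tau+17\tau^2-175\tau^3+55\tau^4 .
\]
This is positive for $\tau\le0$, and by Descartes' rule it has at most two positive roots. Since $P(1)=48$, $P(2)=-51$ and $P(s)\to\infty$, it has exactly two. We have proved the following.

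\begin{theorem}
For $\sigma\ne1/3$, the unidirectional equation (\ref{weq}), with the term $d\,\delta^6w_7$ included, is asymptotically integrable at cubic order if and only if $P(3\sigma)=0$. This holds for exactly two Bond numbers, approximately $0.591$ and $1.347$.
\end{theorem}

At all other Bond numbers the term $\delta^6$ in the accuracy of KdV7 is therefore optimal, among asymptotically integrable models reached by summed Kodama transformations. We make no such claim for the term $\eps^2\delta^4$.

\section{Travelling wave solutions}\label{sec:tw}

The solitary gravity wave gives an independent check on (\ref{ace}) and (\ref{fgj}). Let $\sigma=0$ and $\Sigma={\rm sech}^2\big(\sqrt{3\alpha}\,(x-c_*t)/(2\delta)\big)$, with $\alpha$ small. Substitution shows that (\ref{weq}), with $d\,\delta^6w_7$ included, is satisfied through cubic order by
\begin{gather*}
w=1+\tfrac12\alpha\Sigma+\alpha^2\big(\tfrac18\Sigma+\tfrac7{16}\Sigma^2\big)
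+\alpha^3\big(\tfrac{11}{160}\Sigma-\tfrac35\Sigma^2+\tfrac{201}{160}\Sigma^3\big),\\
c_*=\tfrac12\alpha+\tfrac{19}{40}\alpha^2+\tfrac{55}{112}\alpha^3 .
\end{gather*}
Equations (\ref{riem}) and (\ref{slave}) then give, through $\alpha^3$,
\[
h-1=\big(\alpha+\tfrac12\alpha^2+\tfrac38\alpha^3\big)\Sigma
+\big(\tfrac34\alpha^2-\tfrac1{80}\alpha^3\big)\Sigma^2+\tfrac{101}{80}\alpha^3\Sigma^3 .
\]
When $\alpha$ is expressed through the crest height, this is the third-order solitary wave of the Euler equations found by \textsc{Grimshaw} \cite{G} and \textsc{Fenton} \cite{F}. Its terms through $\alpha^2$ are those obtained from CH in \cite{DGH}.

\end{document}
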